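\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{operation}{Operation}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.15in}}
\newcommand{\Max}[1]{{\sc MaxP$^{{#1}+}$PC}}
\def\mcP{\mathcal{P}}\def\mcQ{\mathcal{Q}}\def\mcS{\mathcal{S}}
\def\mcT{\mathcal{T}}\def\mcF{\mathcal{F}}\def\mcC{\mathcal{C}}\def\mcR{\mathcal{R}}

\title{A $(\log\log k)^{O(1)}$-approximation algorithm\\ for covering vertices by long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering as many vertices of a graph as possible by vertex-disjoint paths that have at least $k$ vertices each.
It is NP-hard for every fixed $k\ge4$.
For general $k$, the best published approximation ratio is $0.4394k+O(1)$, due to Gong, Edgar, Fan, Lin and Miyano.
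We give a $(\log\log k)^{O(1)}$-approximation algorithm that runs in expected polynomial time for every fixed $k$.
The same ratio holds for packing the maximum number of vertex-disjoint paths with exactly $k$ vertices.
The algorithm maintains a vertex set whose removal leaves a graph of bounded treewidth.
Either this set can be made smaller, or its vertices are connected well enough for short paths to be joined into long ones.

\paragraph{2012 ACM Subject Classification} Theory of computation $\rightarrow$ Packing and covering problems
\end{abstract}

\section{Introduction}
The Path Cover problem asks for the fewest vertex-disjoint paths that contain all the vertices of a graph $G=(V,E)$.
Kobayashi et al.~\cite{KLM22} considered variants in which the value of a path depends on its {\em order}, that is, its number of vertices.
One of them is \Max{k}: find vertex-disjoint paths of order at least $k$ that cover the maximum number of vertices.
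It is solvable in polynomial time for $k\le3$ and NP-hard for each fixed $k\ge4$.

Gong, Edgar, Fan, Lin and Miyano~\cite{GEF22} designed an $O(|V|^{k+1})$-time local improvement algorithm of ratio $0.4394k+0.6576$.
Later papers treat small values of $k$, obtaining for example the ratio $1.874$ for $k=4$~\cite{GCL23} and $2.511$ for $k=5$~\cite{GCL24}.
We know of no published improvement for general $k$.

A close relative is $k$-Path Packing, which asks for the maximum number of vertex-disjoint paths of order exactly $k$.
Both problems are special cases of set packing.
Hajiaghayi and Mittal~\cite{HM26} proved that the best ratio for $k$-Set Packing, weighted or not, is $(1/4+o(1))k$ unless NP $\subseteq$ BPP.
This gives $(1/4+o(1))k$ for $k$-Path Packing and $(1/2+o(1))k$ for \Max{k}, and shows that a sublinear ratio must use the structure of paths.
Packing copies of a $2$-connected graph or a star on $k$ vertices is hard to approximate within $k/(\log k)^{O(1)}$~\cite{GL17}.
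On the other hand, hitting all the paths of order $k$ admits an $O(\log k)$-approximation~\cite{Lee19},
and Feldmann et al.~\cite{FKL20} raised the possibility of a parameterized $o(k)$-approximation for $k$-Path Packing.

In this paper we present an $O((\log\log k)^{27})$-approximation algorithm, denoted {\sc Approx}, for both \Max{k} and $k$-Path Packing (Theorem~\ref{thm}).
The ratio always holds, and the expected running time is $|V|^{f(k)}$ for a computable function $f$.
The improvement is asymptotic in $k$: the constants and the function $f$ are large, and we have not optimized the exponent $27$.
Whether a ratio independent of $k$ is possible remains open.

The algorithm keeps a set $X$ for which $G-X$ has bounded treewidth.
This set cuts an optimal path into two {\em tails} and a number of {\em segments}, and local search packs such parts within a constant factor.
The work lies in putting the parts together again.
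Each joining step either succeeds or shows how to shrink $X$.
We first join segments into long chains.
We then attach two tails to a piece of a chain that is long enough to make up for what the tails lack.
A binary search over the $O(\log k)$ possible magnitudes of this shortfall decides which tails are combined with which pieces.

Several ingredients are borrowed.
We use Mader's theorem on disjoint paths~\cite{Mad78} and P\'osa's rotations~\cite{Pos76}.
The analysis of local search by separators follows \cite{CH12,MR10}.
The random partition in Lemma~\ref{spread} is that of C\u{a}linescu, Karloff and Rabani~\cite{CKR05}, in the vertex form used by Lee~\cite{Lee19}.
The bounded-degree forest in Lemma~\ref{handles} is in the spirit of F\"urer and Raghavachari~\cite{FR94}.
That a minimal linkage induces an acyclic order is an idea from proofs of the excluded grid theorem~\cite{RS86,CT21}.

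Section~2 fixes the notation and describes the local search.
Section~3 constructs flows that avoid a given family of paths.
Section~4 joins segments into chains, and Section~5 attaches the tails.
The algorithm and its analysis are in Section~6, and Section~7 lists open problems.

\section{Preliminaries}
Disjoint always means vertex-disjoint, a {\em packing} is a family of disjoint paths, and a {\em $k$-path} is a path of order $k$.
Let $\nu$ be the maximum size of a packing of $k$-paths in the input graph.
A path of order at least $2k$ can be split into two of order at least $k$, so the optimum of \Max{k} is at most $(2k-1)\nu$.
It therefore suffices to approximate $\nu$.

Let $N$ be the size of a fixed maximal packing of $k$-paths, so that $N\le\nu\le kN$.
This packing settles bounded $k$, and we assume that $k$ exceeds a large absolute constant.
We also assume $N\ge k^{20}$, since otherwise exhaustive search takes polynomial time.
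Put
\[
g=\lceil\log_2\log_2k\rceil,\qquad q=\lceil\log_2k\rceil^4,\qquad \sigma=q^2,\qquad \eta=N/k^{10}.
\]
The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.
To {\em find} an object means to compute it in expected polynomial time for fixed $k$.
Every random choice below serves to make a polynomially bounded integer reach a bound that holds for its expectation, and is repeated until it does.

A {\em flow} is a nonnegative combination of paths.
Its {\em congestion} is the largest total amount on the paths through one vertex, and a vertex {\em receives} the amount on the paths ending there.
Walks obtained by concatenation are shortened to paths.
We use the integrality of single-commodity flows and the following standard facts.

\begin{fact}\label{mader}
{\em (Mader~\cite{Mad78}; see \cite[Chapter 73]{Sch03} and \cite{CCG08})}
Given disjoint vertex sets $A_1,\dots,A_n$ of a graph $H$, one can find a packing of some number $p$ of paths,
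each joining two different sets and having no internal vertex in any of the sets,
and a set $Z$ with $|Z|\le2p$ such that no component of $H-Z$ meets two of the sets.
\end{fact}
The {\em region} of $A_i$ is the union of the components of $H-Z$ that meet it.
To apply Fact~\ref{mader} {\em with capacity $a$}, represent each $A_i$ by $a$ new vertices adjacent to all of $A_i$.
We get $p$ disjoint paths of $H$ joining different sets, with at most $a$ ends in each set.
Call a set {\em exceptional} if all its new vertices are deleted.
If there are $e$ exceptional sets, we also get $Z\subseteq V(H)$ with $|Z|+ae\le2p$ for which the other sets have disjoint regions.

\begin{fact}\label{split}
(a) Given $m$ vertices, with repetitions allowed, in a graph of treewidth less than $L$, one can delete at most $Lm/s$ vertices so that every component contains at most $s$ of the given ones.
(b) A connected graph of maximum degree at most $\Delta$ with at least $a$ given vertices can be partitioned into connected parts, each containing between $a$ and $\Delta a$ of them.
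\end{fact}

In the lemmas, $G$ is any subgraph of the input graph, while $N$ and $\eta$ keep their values.
It comes with a {\em modulator} $X$, which is a vertex set such that $G-X$ has treewidth less than $L$.
Here $L\ge k^{12}$ is bounded by a function of $k$, so treewidth tests are polynomial~\cite{Bod96}.
A vertex set is {\em shallow} if it induces treewidth less than $L$.
Any other set contains a path of order more than $L$, and hence $k^{11}$ disjoint $k$-paths.
Since $\nu\le kN$,
\begin{equation}\label{deep}
\text{among pairwise disjoint vertex sets, all but at most $\eta$ are shallow.}
\end{equation}

\begin{operation}\label{reduce}
A {\em reduction} is a pair of vertex sets $(Y,Z)$ with $Y\subseteq X$, $|Y|\ge\eta$ and $|Z|\le\frac34|Y|$,
such that $G-X'$ has treewidth less than $k^3L$ for $X'=(X\setminus Y)\cup Z$.
Applying it replaces $X$ by $X'$ and $L$ by $k^3L$.
\end{operation}
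The treewidth condition holds if every component of $G-X'$ that meets $Y$ is shallow or has at most $k^2L$ vertices of $Y$.
We say that an object can be found {\em barring a reduction} if one can find either the object or a reduction.

\begin{definition}
An {\em $X$-path} is a path $P$ of order at most $k$ with no internal vertex in $X$. Its {\em body} is the possibly empty path $P^\circ=P-X$.
It is a {\em segment} if it has two vertices in $X$, and a {\em tail} if it has exactly one, called its {\em root}.
\end{definition}

\begin{lemma}\label{local}
Let $\omega$ give each $X$-path a weight in $[0,1]$ that is a multiple of $1/d$, for an integer $d\le2k$.
One can find a packing $\mcS$ of $X$-paths of positive weight with the following property.
If $Z$ is a vertex set, $U$ is a union of components of $G-Z$, and $\mcQ$ is a packing of $X$-paths in $U$, then
$\omega(\mcQ)\le4(\omega(\mcS[U])+|Z|)$, where $\mcS[U]$ consists of the paths of $\mcS$ contained in $U$.
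\end{lemma}
\begin{proof}
Let $s=20k^2L$. As long as this increases the weight, add to $\mcS$ at most $s$ disjoint paths of positive weight and remove the paths they meet.
At termination, let $\mcS'$ consist of the paths of $\mcS$ meeting $U$, so that $\omega(\mcS')\le\omega(\mcS[U])+|Z|$.
Ignoring paths of weight zero, we have $m=|\mcQ|+|\mcS'|\le2k(\omega(\mcQ)+\omega(\mcS'))$.

By Fact~\ref{split}(a), there is a set $Z_1$ of at most $m/(20k^2)$ vertices such that each component of $G-X-Z_1$ contains at most $s$ of their nonempty bodies.
Discard from $\mcQ$ the paths that meet $Z_1$ or meet a path of $\mcS'$ that meets $Z_1$.
Their weight is at most $(k+1)|Z_1|\le(\omega(\mcQ)+\omega(\mcS'))/5$.
Group the remaining paths by the component containing the body; a path with an empty body forms a group of its own.
No group outweighs the paths of $\mcS'$ that it meets, and a path of $\mcS'$ meets at most three groups.
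Thus $\omega(\mcQ)\le3\omega(\mcS')+(\omega(\mcQ)+\omega(\mcS'))/5$, that is, $\omega(\mcQ)\le4\omega(\mcS')$.
\end{proof}

The next lemma is the simplest instance of the alternative between routing and shrinking $X$.

\begin{lemma}\label{threads}
Consider a family of paths, called {\em threads}, each containing a vertex of $X$, with at most $\Delta$ threads through any vertex.
Let $a\ge1$, and let $A_1,\dots,A_n$, $n\ge4\eta$, be disjoint sets that each meet at least $3a\Delta$ threads.
Barring a reduction, one can find $an/6$ disjoint paths joining different sets.
\end{lemma}
\begin{proof}
Otherwise Fact~\ref{mader} gives $|Z|<an/3$.
By (\ref{deep}), at least $3n/4$ regions are shallow. Let $Y$ be the set of vertices of $X$ in them.
A thread meeting $A_i$ either lies in the region of $A_i$, or has a vertex of $Z$ that is in $A_i$ or is adjacent along the thread to that region.
One vertex of one thread serves at most three sets in the latter way.
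Hence $3a\Delta\cdot3n/4\le\Delta|Y|+3\Delta|Z|$.
So $|Y|>an$, and $(Y,Z)$ is a reduction.
\end{proof}

\section{Routing around a packing of $X$-paths}
A flow of value $1$ from a vertex is {\em spread} if every vertex receives $O(1/\sigma)$ of it.

\begin{lemma}\label{spread}
Let $Y\subseteq X$ with $|Y|\ge N/k^5$, and let $Z_0\subseteq V(G)\setminus X$ with $|Z_0|\le|Y|/1000$.
Put $\tau=\lceil40(1+\ln\sigma)\rceil=O(g)$.
Barring a reduction, one can find, for at least $99\%$ of the vertices $y\in Y$, a spread flow from $y$ to $Y$ in $G-Z_0$.
The total congestion is $O(g)$, and each path used has at most $\tau$ vertices in $X$.
\end{lemma}
\begin{proof}
Suppose that the set $Y'$ of vertices still without a flow has $|Y'|\ge|Y|/100$.
Let $H=G-Z_0-(X\setminus Y')$, and call a path of $H$ admissible if it has both ends, and at most $\tau$ vertices, in $Y'$.
Maximize the total flow on admissible paths, subject to congestion at most $\tau$, each $y$ sending at most $1$, and each $y$ sending at most $1/\sigma$ to any one vertex.
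This linear program has a compact formulation on $\tau$ copies of $H$.
If its value is at least $|Y'|/100$, then $|Y'|/200$ vertices send at least $1/200$ each.
We scale their flows to value $1$ and continue. There are $O(1)$ such rounds.

Otherwise the dual gives nonnegative numbers $\lambda(v),a_y,b_{yz}$ with
\[
\tau\sum_v\lambda(v)+\sum_y\Big(a_y+\frac1\sigma\sum_zb_{yz}\Big)<\frac{|Y'|}{100},
\]
and $\lambda(P)+a_y+b_{yz}\ge1$ for each admissible path $P$ from $y$ to $z$.
Let $Y''$ consist of the vertices $y$ whose bracket is at most $1/4$, so that $|Y''|\ge0.96|Y'|$.
Add $1/\tau$ to $\lambda$ on $Y'$, and let $\delta(y,v)$ be the least $\lambda$-length of a $y$--$v$ path in $H$, counting both ends.
Paths of length at most $1/2$ between vertices of $Y'$ are admissible.
Hence each $y\in Y''$ has at most $\sigma$ vertices $z\in Y'$ within distance $1/2$, because each of them has $b_{yz}\ge1/4$.

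Choose $\rho\in[0,1/8]$ uniformly and order $Y''$ at random.
Assign $v$ to the first $y$ with $\delta(y,v)-\lambda(v)\le\rho$, if there is one, and put $v$ in $Z$ if moreover $\delta(y,v)>\rho$.
If $\lambda(v)\le1/4$, any two candidates for $v$ are within distance $1/2$, so there are at most $\sigma$ of them.
The $i$th nearest puts $v$ in $Z$ only if it precedes the nearer ones and $\rho$ falls in an interval of length $\lambda(v)$.
Therefore $\Pr[v\in Z]\le8(1+\ln\sigma)\lambda(v)$, which is trivial when $\lambda(v)>1/4$.
The total length is at most $1.01|Y'|/\tau$, so we obtain $|Z|\le|Y'|/4$.

If a vertex outside $Z$ is assigned to $y$, each of its neighbors is assigned to $y$ or to an earlier vertex.
So a component of $H-Z$ that meets $Y''$ is wholly assigned to one $y$, and has at most $\sigma$ vertices of $Y'$.
Thus $(Y'',Z\cup Z_0)$ is a reduction.
\end{proof}

\begin{lemma}\label{avoid}
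Let $\mcP$ be a packing of $m\ge N/k^5$ $X$-paths.
Let $Y_P$, $P\in\mcP$, be disjoint nonempty subsets of $X$ of a common size at most $k$, and let $Y$ be their union.
Barring a reduction, one can find $\mcP'\subseteq\mcP$ of size $\Omega(m/g)$ and,
for each $P\in\mcP'$ and at least $3/4$ of the vertices $y\in Y_P$, a spread flow from $y$ to $Y$ that avoids all the bodies of $\mcP'$.
The total congestion is $O(g^2)$.
\end{lemma}
\begin{proof}
By Fact~\ref{split}(a), take $Z_0$ with $|Z_0|\le m/k$ such that each component of $G-X-Z_0$ contains at most $kL$ nonempty bodies.
Call these components {\em cells}, give each empty body a dummy cell of its own, and ignore the paths that meet $Z_0$.
For $y\in Y_P$, let $c(y)$ be the cell of $P^\circ$.
Take the flows $f_y$ of Lemma~\ref{spread}, and let $J(y)$ be the set of cells met by more than half of $f_y$. Then $|J(y)|\le2\tau$.

We first {\em serve} most vertices $y$ with a spread flow that avoids $c(y)$.
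Suppose that the set $Y'$ of unserved vertices having a flow $f_y$ has size at least $|Y|/100$.
Pick each cell independently with probability $1/(4\tau)$.
Let $Y''$ consist of the $y\in Y'$ for which $c(y)$ is picked and no other cell of $J(y)$ is picked. We obtain $|Y''|\ge|Y'|/(8\tau)$.
Apply Fact~\ref{mader} in $G-Z_0-(X\setminus Y'')$ to the partition of $Y''$ by the value of $c$.
Its classes have size at most $k^2L$, so either $(Y'',Z\cup Z_0)$ is a reduction or there are $|Y''|/4$ paths.

The interior of such a path lies in at most one cell.
Its ends $y,z$ have $c(y)\ne c(z)$, so we can name them so that the path avoids $c(y)$.
Also $c(y)\notin J(z)$.
Serve $y$ by this path followed by the part of $f_z$ that avoids $c(y)$, scaled by at most $2$.
There are $O(\tau)$ rounds, each adding congestion $O(g)$.
In the end $97\%$ of $Y$ is served, by paths that meet at most $\tau$ cells each.

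Finally, select each cell independently with probability $1/(100\tau)$.
Given that $c(y)$ is selected, a served vertex $y$ keeps half of its flow outside the selected cells with probability at least $0.98$.
At least $70\%$ of the paths $P$ have $90\%$ of $Y_P$ served.
Given that the cell of such a path is selected, Markov's inequality shows that $3/4$ of $Y_P$ keep half of their flows with probability at least $0.8$.
Let $\mcP'$ consist of the paths in selected cells for which this happens, and rescale the flows.
\end{proof}

\begin{lemma}\label{integral}
Let $A_1,\dots,A_n$ be disjoint vertex sets of a graph $H$.
Suppose that each $A_i$ sends a flow of value $b$ to a set $Y$, of which every vertex receives at most $bn/(4|Y|)$, and that the total congestion is at most $\kappa$.
One can find $bn/(16\kappa)$ disjoint paths of $H$ joining different sets, with at most $\lceil b/\kappa\rceil$ ends in each set.
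\end{lemma}
\begin{proof}
Apply Fact~\ref{mader} with capacity $\lceil b/\kappa\rceil$. We are done if $n/4$ sets are exceptional.
Otherwise at least $n/4$ sets have regions with at most $2|Y|/n$ vertices of $Y$.
At least half of the flow of each such set meets $Z$, so $\kappa|Z|\ge bn/8$.
\end{proof}

\begin{lemma}\label{pair}
Given a packing of $m\ge N/k^5$ tails, one can find, barring a reduction, $\Omega(m/g^3)$ disjoint paths,
each consisting of two of the tails and a path between their roots.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{avoid} with $Y_P$ consisting of the root of $P$.
Delete the bodies of $\mcP'$, and apply Lemma~\ref{integral} to the roots of $\mcP'$ with $b=1$ and $\kappa=O(g^2)$.
Its hypothesis holds because $|Y|/|\mcP'|=O(g)=o(\sigma)$.
\end{proof}

\section{Joining segments into chains}
\begin{definition}
A {\em chain system} is a packing of nontrivial paths, called {\em chains}, with a {\em handle} at each end of each chain.
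The handles are disjoint connected subgraphs, and each meets the chains exactly in its own end.
\end{definition}

\subsection{Constructing handles}
\begin{lemma}\label{handles}
Given a packing of $m\ge N/k^4$ segments and an integer $\ell$ with $4\le\ell\le q$, one can find, barring a reduction,
a chain system whose chains are $\Omega(m/\ell)$ of the segments and whose handles contain at least $\ell$ vertices of $X$ each.
\end{lemma}
\begin{proof}
{\em Step 1: trees.}
Start with the forest formed by the segments, and let $Z$ be the set of its vertices of degree $42$.
While $G-Z$ has a path joining two trees, add a minimal such path and update $Z$.
There are fewer than $m$ additions, so $|Z|\le2m/40$.
At termination the trees have disjoint regions.
Suppose that $m/2$ segments lie in trees with fewer than $\ell$ segments.
By (\ref{deep}), the ends of those whose trees have shallow regions form a set $Y$ with $|Y|\ge m-2\ell\eta\ge m/2$, and $(Y,Z)$ is a reduction.

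Otherwise, use Fact~\ref{split}(b) to split the larger trees into subtrees with between $2\ell$ and $84\ell$ ends of segments.
This deletes at most $m/\ell\le m/4$ edges, so $\Omega(m/\ell)$ subtrees contain a whole segment.
They are our {\em objects}: disjoint connected subgraphs $O_i$ of degree $O(1)$, each with a distinguished segment $S_i$ and at least $2\ell$ vertices of $X$.

{\em Step 2: exits.}
Let there be $n$ objects, reset $Z=\emptyset$, and process the objects in turn.
For $O_i$, look in $G-Z-S_i^\circ$ for two disjoint paths, called {\em exits}, from the two ends of $S_i$ to the union of the other objects.
We stop each exit at its first vertex in that union, called its {\em hit}.
If the exits exist, add the two hits to $Z$ and the rest of the exits to $O_i$.
If not, Menger's theorem gives a separator of at most one vertex.

Suppose that at most $n/10$ objects succeed.
Add all the separators to $Z$, so that $|Z|\le1.1n$.
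For a failed object, let $R_i$ be the union of the components of $G-Z-S_i^\circ$ that contain an end of $S_i$.
It meets no other distinguished segment, so the sets $R_i$ are disjoint, and all the neighbors of $R_i$ lie in $Z\cup S_i^\circ$.
Keep only the shallow $R_i$, and let $Y$ consist of the ends of their segments. Then $|Y|\ge2(0.9n-\eta)\ge1.7n$.
By contracting and then expanding the bodies, $G-X$ has a tree decomposition with bags of size at most $kL$ in which each $S_i^\circ$ lies in a bag.
Remove $Z$ and the sets $R_i$ from it, and attach a decomposition of each $R_i$ with $S_i^\circ\setminus Z$ added to its bags.
This shows that $(Y,Z)$ is a reduction.
So we may assume that $n/10$ objects succeed.

{\em Step 3: gifts.}
Split every object containing at least three hits into connected {\em parts}, each with at least three and at most $O(1)$ hits.
Consider an exit of $O_i$.
If it ends in an object with at most two hits, its {\em gift} is that object.
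Otherwise its part contains a hit of some $O_j$ with $j\ne i$, and its gift is the part together with $O_j$ and the edge joining them.
A gift is connected, is disjoint from $O_i$, and has at least $2\ell$ vertices of $X$.
The {\em territory} of $i$ is the union of $O_i$, its exits and its two gifts.
Its vertex set consists of at most three whole objects and at most two parts of other objects.

Label the objects ``whole'' or ``split'' at random, and keep the territories that use every object as labeled.
Each is kept with probability at least $2^{-5}$.
A part belongs to $O(1)$ kept territories, and so does a whole object, since it has at most two exits.
Hence we can choose $\Omega(n)$ disjoint territories.
Repeat Steps 2 and 3 once, with these territories as the objects.

{\em Step 4: handles.}
Let $x,x'$ be the ends of a surviving segment.
Let $K$ be the union of its exits and gifts from both rounds and an auxiliary edge $xx'$, and let $B$ be the block of $K$ containing that edge.
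Attribute every vertex of $K$ to the vertex at which its paths first reach $B$.
The weight of $v\in B$ is the number of vertices of $X$ attributed to it.
Gifts of different rounds are disjoint, so $v$ misses both gifts of some round, and it misses one of the exits of that round.
No vertex of the gift of this exit is attributed to $v$. Thus $B-v$ has weight at least $2\ell$ for every $v$.

Order $B$ from $x$ to $x'$ so that every other vertex has an earlier and a later neighbor; such an $st$-numbering exists for every edge of a block~\cite{LEC67}.
Take the shortest prefix of weight at least $\ell$. The remaining suffix also has weight at least $\ell$, and both are connected.
With the vertices attributed to them, they are the two handles.
\end{proof}

\subsection{Merging chains}
Some edges of the chains are {\em marked}, and we want to reduce the number of chains while keeping most marks.

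\begin{lemma}\label{posa}
Suppose that a system of $n$ chains carries at most $W$ marks, and let $r\ge1$ be an integer.
Given more than $32(n+W(1+\ln r)/r)$ disjoint paths joining handles of different chains,
one can find a system of $n-1$ chains that keeps all but two of the handles and loses at most $r-1$ marks.
It lies in the union of the old system and the given paths.
\end{lemma}
\begin{proof}
Shorten the given paths so that their interiors avoid the handles, and contract each handle.
In each chain choose a random end as its {\em head}, and call the other end its {\em foot}.
Make each head a {\em source} or a {\em target} at random.
Keep the given paths that run from a source to a target.
We obtain $p>4(n+W(1+\ln r)/r)$ of them.
An {\em ear} is a subpath of a kept path between consecutive chain vertices, other than a chain edge. No ear ends at a foot.
Subdivide each marked edge twice and move its mark to the middle edge.

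A {\em state} is a packing of $n$ paths, one of which runs from a foot to the {\em active} vertex $u$, while each of the others runs from a foot to a head.
The chains form a state with any source active. We use two moves.
\begin{itemize}
\item {\em Trim.} If the edge at $u$ is a chain edge $uv$, delete $u$ and make $v$ active.
\item {\em Rotate.} Add an unused ear from $u$ to a {\em pivot} $z$, both of whose chain edges are present. Delete a chain edge $zv$ and make $v$ active.
Here $v$ is the neighbor toward $u$ if $z$ is on the path of $u$, and the neighbor toward the foot otherwise.
\end{itemize}
Both moves produce states.
If an ear joins the active vertex to a target, adding it leaves $n-1$ paths, which extend through the two used handles to the desired system.

We explore states with {\em fronts}.
A front has its own state and trims repeatedly, so its active vertex moves in one direction along an original chain.
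Crossing a mark takes one unit of time, and everything else takes no time.
A front stops at an end of the chain, and it is {\em blocked} if the next chain edge is absent from its state.
A vertex is {\em reached} once it has been active in some front.
We start with one front at each source.
Whenever a front is at a vertex with an ear to a vertex $z$ that is not a target, has not been reached and has never been a pivot,
a rotation at $z$ in a copy of its state starts a new front.
This rotation is legal, because using that ear or deleting a chain edge at $z$ would have made $z$ reached or a pivot.
There are $O(|V|)$ fronts, ordered by their creation, and a state at time $t$ has lost at most $t$ marks.

Suppose that no ear to a target is found at the times $t=0,\dots,r-1$.
Consider time $t$ after all the instantaneous moves, and call the maximal subpaths of chains that consist of reached vertices {\em intervals}.
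Targets are never reached.
The first unreached chain vertex on a kept path is entered by a chain edge or is a pivot. In both cases it is a chain neighbor of an interval.
These vertices are distinct, since a target has only one chain edge. So there are at least $p/2$ intervals.

The oldest front in an interval is not blocked.
Indeed, suppose that it is at $v$ and the next edge $vv'$ is absent.
Then an older front deleted that edge, by a trim or by its initial rotation, and made $v$ or $v'$ active. That front is in the same interval.
At most $2n$ intervals contain an end of a chain.
Call the oldest front of any other interval a {\em leader} at time $t$. A leader is about to cross a mark.

Fix $j$, and consider the fronts that are leaders at $j$ or more of our times.
Associate with each of them the first $j$ marks that it crosses, with their directions.
No directed mark is associated with two of these fronts.
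Otherwise, $j-1$ time units after the younger one was created, both would have visited the same vertex,
and the younger one could not be a leader then or later.
So there are at most $2W/j$ such fronts.
Summing over $j\le r$ gives $r(p/2-2n)\le2W(1+\ln r)$, a contradiction.
\end{proof}

\begin{lemma}\label{merge}
Suppose that a chain system carries $W$ marks, at least one on each chain, and let $K\ge3$ be an integer.
Suppose that whenever $n>W/K$ chains remain, one can find $300n\ln^2K$ disjoint paths joining handles of different chains.
Then repeated use of Lemma~\ref{posa} leaves at most $W/K$ chains, carrying at least $W/2$ marks.
\end{lemma}
\begin{proof}
Use $r=\lceil W/(4n\ln K)\rceil\le K$.
The total loss is at most $\frac W{4\ln K}\sum_{W/K<n\le W}\frac1n\le\frac W2$.
\end{proof}

Applied directly to long segments, Lemma~\ref{merge} would cost a power of $\log k$.
We therefore apply it twice.
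In the first application each segment carries just one mark and $K=O(q)$. This yields the large handles needed for the second.

\begin{lemma}\label{uniform}
Given a packing of $m\ge N/k^4$ segments, one can find, barring a reduction, $\Omega(m/(qg^5))$ disjoint paths, each containing $6q$ of the segments.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{handles} with $\ell=Cg^4$ for a large constant $C$.
Then apply Lemma~\ref{avoid}, with $Y_P$ consisting of $\ell$ vertices of $X$ from each handle of $P$.
We are left with $W=\Omega(m/g^5)$ segments, and each of their handles sends $\ell/2$ spread flows that avoid all their bodies.
Mark one edge of each segment, and let $K=24q$.

While $n>W/K$ chains remain, we have $|Y|/n=O(\ell gq)=o(\sigma)$.
So Lemma~\ref{integral} gives $\Omega(\ell n/g^2)\ge300n\ln^2K$ disjoint paths between handles of different chains, all avoiding the bodies.
Lemma~\ref{merge} leaves at most $W/(24q)$ chains with $W/2$ marks.
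Since the handles and the added paths avoid the bodies, a chain that contains a mark contains its whole segment.
Cutting the chains into paths with $6q$ marks wastes at most $W/4$ marks.
\end{proof}

\begin{lemma}\label{link}
Suppose that a packing of segments carries $W\ge N/k^2$ marked edges, and let $D\le k^2/4$ be a positive integer.
Barring a reduction, one can find $\Omega(W/(Dg^6))$ disjoint paths, each containing $D$ of these edges.
\end{lemma}
\begin{proof}
Round the number of marks on each segment down to a power of $2$, and classify the segments by the exponent.
Keep the best residue class of exponents modulo $\lceil3\log_2q\rceil$, and drop the classes with fewer than $N/k^4$ segments.
This leaves $\Omega(W/g)$ marks.
Apply Lemma~\ref{uniform} to each class separately, and call the resulting paths {\em ropes}.
On a rope we count only the marks of its $6q$ segments, for a total of $W_1=\Omega(W/g^6)$.
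Ropes of different classes may intersect, but their numbers of marks differ by a factor of at least $q^3$.

Take as threads all the ropes and all the single vertices of $X$. At most $\Delta=\lceil\log_2k\rceil+2$ of them pass through a vertex.
From one end of each rope, repeatedly cut off a shortest subpath that meets at least $q$ threads, and call it a {\em block}.
A block meets at most $2q$ threads. Every block, and the final remainder, has at most $q$ vertices of $X$.
A {\em unit} consists of three consecutive blocks.
We regard its middle block, extended by one edge on each side, as a chain, and its outer blocks as handles.
Only the marks of at most $3q$ segments of a rope can miss all these chains.
Taking every third unit of each rope, we keep at least $W_1/6$ marks. Discard the units whose chains have no mark.

Call a unit {\em inner} if it lies within one segment of its rope, and {\em outer} otherwise.
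The inner units of all the ropes are disjoint, and we keep them if they carry $W_1/12$ marks.
Otherwise we use the outer units.
Each contains an end of a segment, so a rope has at most $12q$ of them, and together they meet at most $72q^2$ ropes.
Delete every rope that meets an outer unit of a rope with more marks.
This loses at most $72W_1/q$ marks, and the remaining outer units are disjoint.

In both cases we have a chain system with $W_2=\Omega(W/g^6)$ marks in which every handle meets $q$ threads.
While $n>W_2/k^2$ chains remain, Lemma~\ref{threads} supplies $\Omega(nq/\Delta)=\Omega(n\log^3k)$ disjoint paths between handles of different chains.
Lemma~\ref{merge} with $K=k^2$ leaves at most $W_2/k^2$ chains with $W_2/2$ marks.
Cutting them into paths with $D$ marks wastes at most $W_2/4$ marks.
\end{proof}

\section{Attaching the tails}
The paths leading from the tails to the chains may cross the chains many times. We resolve the crossings in an acyclic orientation.

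\begin{lemma}\label{orient}
In an undirected multigraph, let $\mcC$ be a packing of directed paths and $\mcR$ a family of edge-disjoint directed paths.
One can find an acyclic orientation of a subgraph of their union with the following property.
For every choice of an initial subpath $C'$ of each $C\in\mcC$, it carries a flow with the same net supplies as $2\sum_{R\in\mcR}R+\sum_{C\in\mcC}C'$,
whose value is at most $3$ on every edge and at least $1$ on every edge of every $C'$.
\end{lemma}
\begin{proof}
Among the flows in the union with edge values $0,\pm1$ and the net supplies of $\sum R$, take $f$ using the fewest edges outside $\mcC$.
Orient the edges of $f$ along $f$, and the other edges of $\mcC$ along $\mcC$.
A directed cycle would contain an edge outside $\mcC$, and subtracting the cycle would improve $f$.
The required flow is $2f+\sum C'$.
\end{proof}

In both applications, every vertex other than a contracted one has degree at most $4$ and supply at most $2$.
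The flow then decomposes into directed paths with congestion at most $16$ at these vertices.

\begin{lemma}\label{fair}
Let $C_1,\dots,C_M$ be disjoint paths with $D$ marks each.
Suppose that $M$ disjoint paths join a set $A$ of $M$ vertices to distinct $C_i$.
In the union of all these paths one can find $M/2^{18}$ disjoint paths that start in $A$ and have at least $D/128$ marks each.
\end{lemma}
\begin{proof}
Cut $C_i$ where its path from $A$ ends, keep the side with more marks, and direct it away from that vertex.
We work in the acyclic digraph of Lemma~\ref{orient}, and all packings below consist of directed paths starting in $A$.
Dividing the flows of that lemma by $16$ and using integrality, we get two facts.
Some packing has at least $MD/32$ marks.
Also, given {\em targets} on distinct $C_i$, there is a packing whose ends are a sixteenth of them.

Let $\mcF$ consist of the paths of the first packing with at least $D/128$ marks. We may assume $|\mcF|<M/4096$.
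Since $\mcF$ has at least $3MD/128$ marks, it contains $M/64$ edge-disjoint {\em intervals} with $D$ marks each.
By Hall's theorem we can choose one marked arc in each interval, on distinct $C_i$. Take the first vertex of each such arc as a target.
Let $\mcF'$ be a packing that ends at $M/1024$ of the targets.

Define $\pi(v)$ to be the predecessor of $v$ in $\mcF$, with $\pi(v)=v$ if $v$ is unused, and $\pi(v)=*$ if $v$ starts a path.
Define $\pi'$ likewise for $\mcF'$.
By acyclicity, any choice of $\pi(v)$ or $\pi'(v)$ at each $v$ that takes no vertex value twice describes a packing, whose ends are the values not taken.
For an end $u$ of $\mcF'$, trace backward the maximal sequence $v_1,\dots,v_m$ with $\pi(v_m)=u$ and $\pi(v_i)=\pi'(v_{i+1})\ne*$.
These sequences are disjoint, and $\pi'(v_1)$ is $*$ or an end of $\mcF$. Discard the at most $|\mcF|$ sequences of the second kind.
Switching from $\pi$ to $\pi'$ on any prefixes of the other sequences gives a packing.

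Pair up consecutive intervals with surviving sequences along each path of $\mcF$. There are $n\ge M/4096>|\mcF|$ pairs.
Choose one sequence from each pair at random.
From now on, count only the marks in paired intervals on arcs that do not enter a vertex of a chosen sequence.
We obtain at least $nD$ such marks, and no switch removes them.

Switch the first vertex of each chosen sequence.
Call its next vertex $v$, if any, {\em pending}; the vertex $\pi'(v)$ is then an end of the current packing.
Cut the current paths into {\em stretches} just before the pending vertices. There are at most $|\mcF|+2n\le3n$ stretches.
If $\pi(v)=v$ or $\pi'(v)=v$, switching $v$ only adds or removes an end vertex, and we allow it.
Otherwise it joins the stretch ending at $\pi'(v)$ to the one starting at $v$, and we allow it only if both have fewer than $D$ marks.
Continue until each sequence is finished or stuck.
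Throughout, a stretch either has fewer than $2D$ marks, or contains a subpath of $\mcF$ that carries all its marks.

Call a stretch {\em rich} if it has at least $D/10$ marks.
If $n/10$ sequences are stuck, there are $n/20$ rich stretches.
Otherwise the pairs with finished sequences carry $0.8nD$ marks.
The arc of $\mcF$ leaving the target of a finished sequence has been removed, so a stretch has at most $4D$ of these marks.
The stretches that are not rich have at most $0.3nD$ in total, so there are $n/8$ rich stretches.

Add the arc $\pi'(v)v$ for each pending $v$, and send a token forward from the start of each path.
Where two tokens meet, only one enters the common vertex, and we prefer one that has not traversed a rich stretch.
A rich stretch is either the first one traversed by its token, or begins where a token that has traversed one stops.
Hence $n/40$ tokens traverse a rich stretch, and their routes are the desired paths.
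\end{proof}

\begin{lemma}\label{bridge}
Let $O_1,O_2,\dots$ be disjoint paths, each with one end called its {\em origin}.
For $i\in I$, let $O_i$ be split into an initial subpath $B_i$ with at least one edge and a nonempty remainder $T_i$.
Suppose that we have $16|I|$ disjoint paths, of which $16$ lead from $T_i$ to other paths $O_j$ for each $i\in I$.
In the union of all these paths one can find $|I|/8$ disjoint paths between origins, with no internal origin.
Each starts at the origin of some $O_i$, $i\in I$, and has at least $|E(B_i)|/600$ edges.
\end{lemma}
\begin{proof}
Fix $i\in I$. End each of its $16$ paths at the first vertex on another $O_j$, called a {\em hit}, and start it at the last preceding vertex of $T_i$.
Contract $T_i$ to a vertex $t$, direct $O_i$ and the $16$ paths toward $t$, and apply Lemma~\ref{orient}.
Divided by $16$, the flow has value more than $2$.
By integrality, between $2$ and $17$ paths from the hits and the origin to $t$, disjoint except at $t$, contain a sixteenth of the edges of $B_i$.
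Join the one with the most such edges to another one through $T_i$.
If neither end of the resulting path is the origin, follow $O_i$ from the origin to its first vertex on that path, and continue to the farther end.
We obtain a path $E_i$ from the origin to a hit with at least $|E(B_i)|/544$ edges.

Make each $O_j$ active or passive at random, so that for $|I|/4$ indices $O_i$ is active and $E_i$ ends on a passive path.
Along each passive path, list its origin and then the ends of these $E_i$.
Connect the first entry to the second, the third to the fourth, and so on.
\end{proof}

For an integer $\theta$ with $0\le\theta\le\bar\theta=\lceil\log_2k\rceil$, a {\em $\theta$-tail} is a tail of order at least $k/2-2^\theta$.
Its {\em wing} is the possibly empty path left after deleting its first $600\cdot2^\theta+1$ vertices, counted from the root.
A set $Z_0$ {\em isolates} a family of wings if no component of $G-Z_0$ meets two of them.
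A segment $S$ has weight $\omega_\theta(S)=\min\{1,|E(S)|/2^\theta\}$.

\begin{lemma}\label{isolate}
Given a packing of $n$ $\theta$-tails and $0<\epsilon<1$, one can find one of the following:
\begin{itemize}
\item[(i)] $\epsilon n/40$ disjoint paths, each leading from a root to $X$, with at least $2^\theta$ edges and no internal vertex in $X$;
\item[(ii)] a set of at most $64n$ vertices that isolates all but $\epsilon n$ of the wings.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Fact~\ref{mader} to the wings with capacity $\lceil64/\epsilon\rceil$.
If there are at most $32n$ paths, we have (ii).
Otherwise assign each path to one of its ends. At least $\epsilon n/5$ wings get $16$ paths each.
Apply Lemma~\ref{bridge} to the tails, with the roots as origins and the wings as the $T_i$, together with the other vertices of $X$ as trivial paths.
\end{proof}

A flow {\em feeds} a packing $\mcS$ of segments at scale $\theta$ if it ends at one fixed end of each $S\in\mcS$, which receives at most $\omega_\theta(S)$.

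\begin{lemma}\label{assemble}
Suppose that a flow of congestion $1$ and value $\varphi\ge N/k$ starts at the roots of a packing of $\theta$-tails and feeds a packing of segments at scale $\theta$, in multiples of $2^{-\theta}$.
Suppose that a set $Z_0$ with $|Z_0|\le64g^5\varphi$ isolates the wings.
Barring a reduction, one can find $\Omega(\varphi/g^{22})$ disjoint $k$-paths.
\end{lemma}
\begin{proof}
Put $d=2^\theta$ and $D=C_0gd$, where $C_0$ is a large even constant.
On each segment, mark $d$ times as many edges as the amount it receives.
Lemma~\ref{link} gives $M=\Omega(\varphi/g^7)$ disjoint paths $C_i$, on each of which we keep exactly $D$ marks.
If $D\ge k$ we are done. So assume $D<k$; then the wings are nonempty.
Extended along the segments, the flow delivers $1/d$ to each mark with congestion $2$.
Scaling by $d/D$ and using integrality, we get disjoint paths $R_1,\dots,R_M$, where $R_i$ joins the root of a tail with wing $W_i$ to $C_i$.

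Split each $C_i$ into intervals with $d$ marks.
By Hall's theorem, we can assign distinct segments to the intervals so that each segment shares a mark with its interval.
Let $Y$ contain one end of each assigned segment, and apply Lemma~\ref{spread} to $Y$, with no vertices to avoid.
If the end $y$ gets a flow, let each mark of its interval send $1/d$ along the interval and the segment to $y$, and on along that flow.
The total congestion is $\kappa=O(g)$, with a constant independent of $C_0$.
For $90\%$ of the indices $i$, at least $90\%$ of the marks of $C_i$ send flow.

Let $\delta_{ij}$ be $d/D$ times the amount of flow from $C_i$ that meets $W_j$, plus $1$ if $R_i\cup C_i$ meets $W_j$.
A path with $z$ vertices in $Z_0$ meets at most $2z+1$ wings. Hence
\[
\sum_{i,j}\delta_{ij}=O(|Z_0|+M)=O(g^{12}M).
\]
Select each index independently with probability $c/g^{12}$ for a small constant $c$.
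Retain a selected $i$ if it is among the above $90\%$ and the sum of $\delta_{ij}$ over the selected $j\ne i$ is less than $1/5$.
By Markov's inequality we obtain $\Omega(M/g^{12})$ retained indices.
Lemma~\ref{pair} joins their tails in $\Omega(M/g^{15})$ pairs $(i,j)$.
Protect the wing $W_j$ of each pair, and let $H$ be $G$ without the protected wings.

For every pair, $R_i\cup C_i$ lies in $H$, and $D/2$ marks of $C_i$ still send $1/(2d)$ each within $H$. Keep only these marks.
The vertex preceding $W_j$ on its tail is joined to $C_i$ in $H$, through the two roots and $R_i$.
These routes have congestion $2$, so half as many disjoint paths join such vertices to distinct $C_i$.
By Lemma~\ref{fair}, $H$ has $n=\Omega(M/g^{15})$ disjoint paths with $D/256$ marks each, whose origins precede protected wings.

Split each of these paths into an initial subpath $B$ and a remainder $T$, both with at least $D/600$ marks.
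Each $T$ sends a flow of value $b=D/(1200d)$ to $Y$ in $H$, of which every vertex receives $O(b/\sigma)$.
As $|Y|/n=O(g^{16})$, Lemma~\ref{integral} applies to the remainders.
For large $C_0$ we have $b\ge512\kappa$. After assigning each path to one of its ends, $n/64$ remainders therefore have $16$ paths each.
Lemma~\ref{bridge} gives $n/512$ disjoint paths of $H$ between origins, each with at least $D/600^2\ge1204d$ edges.
A wing has at least $k/2-602d$ vertices, so adding the two wings gives a path of order at least $k$.
\end{proof}

\section{A $(\log\log k)^{O(1)}$-approximation algorithm for \Max{k}}
It remains to choose the scale $\theta$ in each part of the graph.
Fix a balanced binary search tree on $\{0,\dots,\bar\theta\}$. It has $h=O(g)$ levels.
A {\em search} gives $G$ to the root and performs the following operation at every node, from the top down.

\begin{operation}\label{cut}
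Given the graph $G_\theta$ of node $\theta$ and a packing $\mcT_\theta$ of $\theta$-tails in it,
the {\em Cut} operation computes a packing $\mcS_\theta$ of segments of $G_\theta$ by Lemma~\ref{local}, with the weights $\omega_\theta$.
It finds a maximum flow of congestion $1$ from the roots of $\mcT_\theta$ that feeds $\mcS_\theta$ at scale $\theta$, in multiples of $2^{-\theta}$.
Let $\varphi_\theta$ be its value, and let $Z_\theta$ be the set of vertices in a minimum cut.
The components of $G_\theta-Z_\theta$ that contain a root of $\mcT_\theta$ form the graph $G_\theta^-$ of the left child.
The other components form the graph $G_\theta^+$ of the right child.
\end{operation}

The minimum cut pays for $Z_\theta$ and for every segment of $\mcS_\theta$ in $G_\theta^-$.
So $|Z_\theta|\le\varphi_\theta$, and by Lemma~\ref{local},
\begin{equation}\label{low}
\omega_\theta(\mcQ)\le8\varphi_\theta\quad\text{for every packing $\mcQ$ of segments in $G_\theta^-$.}
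\end{equation}
The graphs on one level are disjoint.
The graphs passed to missing children partition the components of $G-\bigcup Z_\theta$ into {\em leaf graphs} $H_{-1},H_0,\dots,H_{\bar\theta}$,
where $H_a\subseteq G_a^+$ if $a\ge0$, and $H_a\subseteq G_{a+1}^-$ if $a<\bar\theta$.

The algorithm performs two searches. The first selects tails that have enough segments within reach, and the second isolates their wings.
To {\em restart} means to begin again with a modulator of the input graph that is smaller by at least $\eta/4$.
Let $\mcQ^*$ be a packing of $\nu$ $k$-paths, and let $\nu_2$ be the number of its paths with at least two vertices in $X$.

\begin{lemma}\label{first}
One can either restart, or find a packing $\mcT$ of $M\ge\nu_2/(37h)-\eta$ tails, a packing $\mcS$ of segments, and a flow of congestion $2$ as follows.
Every tail and segment has a {\em type} in $\{0,\dots,\bar\theta\}$.
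A tail of type $\theta$ is a $\theta$-tail, and its root sends one unit to ends of segments of type at least $\theta$.
A segment $S$ of type $\theta$ receives at most $\omega_\theta(S)$.
\end{lemma}
\begin{proof}
Perform a search in which $\mcT_\theta$ is given by Lemma~\ref{local}, with weight $1$ on the $\theta$-tails.
No tail of $\mcT_\theta$ lies in $G_\theta^+$, so every packing of $\theta$-tails in $G_\theta^+$ has size at most $4\varphi_\theta$.

Consider a path of $\mcQ^*$ with $m\ge1$ edges between its first and last vertices in $X$, and put $j=\lceil\log_2m\rceil$.
Its longer tail is a $\theta$-tail for all $\theta\ge j$.
Taking every other one of its segments gives a packing with at least $m/2$ edges, which has $\omega_\theta$-weight at least $1/4$ for all $\theta\le j$.
So $H_a$ contains at most $4\varphi_a$ such paths with $j\le a$, and by (\ref{low}) at most $32\varphi_{a+1}$ with $j>a$.
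Counting also the paths that meet a cut, we get $\nu_2\le37\sum\varphi_\theta$.
Take the tails, segments and flows of the level with the largest total flow, with the node as the type.

The amounts sent by the roots are multiples of $2^{-\bar\theta}$. We round them for $i=\bar\theta,\dots,1$ in turn.
Let $Y$ be the set of roots that send an odd multiple of $2^{-i}$, and apply Fact~\ref{mader} to its single vertices in $G-(X\setminus Y)$.
If more than $\eta$ roots are unpaired, then $|Z|<|Y|-\eta$, and we restart with $(X\setminus Y)\cup Z$ and $L+1$.
Otherwise, in each pair, a root of smaller or equal type takes over $2^{-i}$ of the other's flow along their path.
Each unpaired root drops $2^{-i}$.
In total the congestion grows by at most $1$ and the value falls by at most $\eta$.
Keep the tails that send one unit.
\end{proof}

In the second search each node inherits its modulator from its parent, by restriction. Put $\epsilon=1/(10h)$. Node $\theta$ is processed as follows.
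\begin{itemize}
\item[(a)] Take the tails of $\mcT$ of type at most $\theta$ that lie in $G_\theta$ and are still tails, with the same roots, for its modulator. Let $n_\theta$ be their number.
\item[(b)] Apply Lemma~\ref{isolate} to them repeatedly.
After outcome (i), {\em retire} the tails at whose roots the paths start, and call each path the {\em witness} of its tail.
After outcome (ii), {\em discard} the tails whose wings are not isolated, and stop.
If at most $\epsilon n_\theta$ tails remain, discard them and stop.
\item[(c)] Perform Cut with the remaining tails as $\mcT_\theta$.
If $\varphi_\theta\ge\max\{N/k,n_\theta/g^5\}$, apply Lemma~\ref{assemble} in $G_\theta$.
If it returns a reduction, apply that to the modulator of $G_\theta$ and process the node again from (a).
\end{itemize}
Step (b) has at most $R=40/\epsilon^2=O(g^2)$ rounds with outcome (i), and it discards at most $\epsilon n_\theta$ tails.
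For each level, we record the union of the packings found in (c).
For each level and each round number, we also record the packing obtained by cutting the witnesses of order at least $k$ down to $k$-paths.

Let $\Phi=\sum\varphi_\theta$ in this search.
The cuts and the modulators of the leaf graphs together form a modulator of $G$.
If the reductions have saved more than $\Phi+\eta$ vertices in total, this modulator is smaller than $X$ by more than $\eta$, and we restart with it.
The algorithm is summarized in Figure~\ref{alg}.

\begin{figure}[htb]
\begin{center}
\framebox{\begin{minipage}{5.7in}
Algorithm {\sc Approx}:\\
Input: a graph $G=(V,E)$;
\begin{itemize}
\parskip=0pt
\item[1.] let $X$ be the vertex set of a maximal packing of $N$ $k$-paths, and let $L=k^{12}$;
\item[2.] {\bf repeat} the following steps until they finish without a restart:
\begin{itemize}
\item[2.1] pack $k$-paths of $G-X$ by Lemma~\ref{local}, and record them;
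\item[2.2] pack tails of order at least $k/2$ by Lemma~\ref{local}; if there are at least $N/k$, apply Lemma~\ref{pair}, and either record a $k$-path from each resulting path or restart with the reduction;
\item[2.3] perform the first search and the rounding of Lemma~\ref{first};
\item[2.4] perform the second search;
\end{itemize}
\item[3.] return the largest recorded packing.
\end{itemize}
\end{minipage}}
\end{center}
\caption{The algorithm {\sc Approx}, for large $k$ and $N\ge k^{20}$.\label{alg}}
\end{figure}

\begin{lemma}\label{second}
Let $\alpha$ be the size of the returned packing.
In the last iteration of Step 2,
\[
M\le M/10+O(g^3)(\Phi+\eta+\alpha).
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of the cut vertices of the second search and the vertices that its reductions move into or out of a modulator.
A reduction moves at most seven times as many vertices as it saves. Since there is no restart, $|\Gamma|\le8(\Phi+\eta)$.
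A tail or segment that avoids $\Gamma$ lies in one leaf graph, and is a tail or segment at every node whose graph contains it.
At most $|\Gamma|$ tails of $\mcT$ meet $\Gamma$. We count the others according to their leaf graph $H_a$.

Case 1. The type exceeds $a$.
Of the flow in Lemma~\ref{first}, at most $3|\Gamma|$ meets $\Gamma$ or ends at a segment that meets $\Gamma$.
The remaining flow from these tails in $H_a$ ends at segments $S$ in $H_a$, each of which receives at most $\omega_{a+1}(S)$.
By (\ref{low}), it amounts to at most $8\varphi_{a+1}$.
So this case has at most $3|\Gamma|+8\Phi$ tails.

Case 2. The type is at most $a$.
The tail was taken in step (a) at node $a$. It lies in $G_a^+$, so it is not in $\mcT_a$, and it was discarded or retired there.
At most $\epsilon hM=M/10$ tails are discarded over all the nodes.
The witnesses form at most $Rh$ packings.
Hence at most $Rh|\Gamma|$ of them meet $\Gamma$, and at most $Rh\alpha$ have order at least $k$; the latter include all those of node $\bar\theta$.
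Every other witness of a tail in this case is a segment in $H_a$ with $\omega_{a+1}$-weight at least $1/2$.
By (\ref{low}), there are at most $16R\varphi_{a+1}$ of these for each $a$.

Adding these bounds and using $Rh=O(g^3)$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm}
For every fixed $k\ge4$, the \Max{k} problem and $k$-Path Packing admit an $O((\log\log k)^{27})$-approximation algorithm with polynomial expected running time.
\end{theorem}
\begin{proof}
Small $k$ and small $N$ were dealt with in Section~2. Otherwise we run {\sc Approx}.
Initially $|X|=kN=k^{11}\eta$, and $G-X$ has no $k$-path, so $X$ is a modulator.
There are at most $4k^{11}$ restarts, and at most $4k^{11}$ reductions in each iteration of Step 2.
Thus $L$ stays bounded by a function of $k$, and the expected running time is polynomial for fixed $k$.

Consider the modulator $X$ of the last iteration. One of the following three cases occurs.

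Case 1. At least $\nu/3$ paths of $\mcQ^*$ avoid $X$.
By Lemma~\ref{local} with $Z=\emptyset$, Step 2.1 records $\nu/12$ paths.

Case 2. At least $\nu/3$ paths of $\mcQ^*$ have exactly one vertex in $X$.
Each contains a tail of order at least $k/2$.
So Step 2.2 packs $\nu/12$ such tails and records $\Omega(\nu/g^3)$ paths.

Case 3. $\nu_2\ge\nu/3$.
Then $M=\Omega(\nu/g)$ by Lemma~\ref{first}.
On each level of the second search, the nodes at which Lemma~\ref{assemble} is applied have total flow $O(g^{22}\alpha)$.
Every other node has $\varphi_\theta<N/k+n_\theta/g^5$, and the numbers $n_\theta$ on one level sum to at most $M$. Therefore
\[
\Phi=O\Big(g^{23}\alpha+\frac M{g^4}+\frac{N\log k}k\Big).
\]
Substitute this in Lemma~\ref{second}.
As $N\le\nu=O(gM)$ and $k$ is large, the terms not involving $\alpha$ sum to at most $M/2$.
Hence $M=O(g^{26}\alpha)$ and $\nu=O(g^{27}\alpha)$.

In every case $\alpha=\Omega(\nu/g^{27})$.
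The returned paths cover $k\alpha$ vertices, while an optimal solution of \Max{k} covers at most $(2k-1)\nu$.
\end{proof}

\section{Conclusion}
We have lowered the approximation ratio of \Max{k} from linear in $k$ to a polynomial in $\log\log k$, in polynomial expected time for each fixed $k$.
The same holds for $k$-Path Packing.

The natural goal is a ratio independent of $k$, which we have been unable to prove or to rule out.
Our analysis loses factors of $\log\log k$ in the spread flows, in the merging of chains, in the separation of segment lengths in Lemma~\ref{link}, and in the two searches.
The searches point to a question of independent interest.
Given sources and sinks with ordered labels in an undirected graph, can one approximate within a constant factor
the maximum number of disjoint paths that each join a source to a sink with a label at least as large?

The degree of our running time depends on $k$, through the exchanges in Lemma~\ref{local} and the exhaustive search for small $N$.
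It would also be interesting to reach the same ratio in time $f(k)\cdot|V|^{O(1)}$.

\end{document}
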